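# How much microscopic chaos does diffusion need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dettmann and Cohen found numerically that billiards with flat scatterers can diffuse although they have no positive Lyapunov exponent. We determine exactly how little unpredictability is compatible with diffusion, measuring it by the number of different patterns of length $n$ in the motion. We prove that a Brownian limit, or even a Gaussian limit for the displacement, forces this number to grow faster than linearly. No more than this is needed. For every function $g(n)\to\infty$ we construct an Ehrenfest wind-tree model with identical trees in which a set of trajectories of positive density converges to Brownian motion, with all moments, while $n\,g(n)$ patterns carry almost all the probability. The lower bound also shows that no periodic billiard with rational angles has a Brownian limit, and that the periodic wind-tree model with fixed orientations never has a Gaussian limit.

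## I. Introduction

A Brownian path is unpredictable, and one expects a deterministic system that imitates it to be unpredictable too. The usual measure of this is the Kolmogorov-Sinai entropy, the exponential rate at which new patterns appear along a trajectory. Dettmann and Cohen [1] tested this expectation on wind-tree models, in which a point particle is reflected by fixed squares. Most of their models showed a Gaussian displacement with variance proportional to time, which indicates that positive entropy is not needed. The exception was the periodic model with parallel squares, which was superdiffusive and non-Gaussian. They left open why this model is different, and which dynamical property diffusion does require.

Later simulations of polygonal channels found both normal and anomalous diffusion [2,3], and Cecconi et al. [4] studied the question in nonchaotic maps. The rigorous results on wind-tree models concern other regimes. The periodic model with one rectangle per cell has diffusion rate $2/3$ [5]. An invariance principle holds for the random model when the density tends to zero [6], and the periodic model has been analyzed in the low density limit [7].

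In ergodic theory, zero entropy is known to be compatible with Gaussian limits. Burton and Denker [8] and Volný [9] construct square integrable observables with such limits on any aperiodic ergodic system; see also [10]. There are smooth examples [11], most recently analytic ones with Brownian limits and zero topological entropy [12]. In the opposite direction, the limit laws of ergodic sums have been described for typical translation flows [13] and for substitutions [14]. To our knowledge, the least amount of unpredictability compatible with diffusion has not been identified.

We show that the threshold is linear growth of the number of patterns. At or below it, Gaussian diffusion is impossible. Arbitrarily little above it, the full invariance principle occurs in the Ehrenfest model at a fixed positive density. Thus the exponential growth that defines chaos can be replaced by $n\log\log\log n$, but not by $Cn$.

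Thresholds at linear growth are known for other properties, such as the number of ergodic measures [15] and mixing [16]. From earlier work we take the method of special words [17], chaining [18], the linear bound on directional complexity [19], and the idea of building a limit theorem one scale at a time [8,9].

Section II gives the definitions and results. Section III proves the lower bounds and applies them to periodic models. Section IV constructs step sequences just above the threshold, and Sec. V realizes them with trees. Section VI discusses what remains open.

## II. The models

### A. Definitions

A point particle moves at unit speed in the plane and is reflected by disjoint polygons. Its position is $X(t)=(x(t),y(t))$. Trajectories that hit a corner are excluded.

A *periodic* model has finitely many polygons per cell, and at least one. It is *rational* if all angles between sides are rational multiples of $\pi$. In the *Ehrenfest model* the trees are identical squares with diagonals along the axes, and the velocity takes the four values $\pm e_1,\pm e_2$. Its periodic version is called FP in [1].

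### B. Patterns

A *coded motion* is a family of paths of speed at most one, closed under time shifts. Each path carries marked times $\dots<t_0\le0<t_1<\dots$ and a symbol $\omega_i$ at each $t_i$. We require a constant $b\geq1$ with two properties.

- **(C1)** $n/b-b\le t_{i+n}-t_i\le bn$.
- **(C2)** Suppose $\omega_i\cdots\omega_{i+n}=\omega'_l\cdots\omega'_{l+n}$ for two paths $X,X'$, possibly equal. Then the durations $t_{i+n}-t_i$ and $t'_{l+n}-t'_l$ differ by at most $b$, and
$$|X(t_i+u)-X(t_i)-X'(t'_l+u)+X'(t'_l)|\le b\qquad(0\le u\le t_{i+n}-t_i).$$

So the symbols determine the displacement up to a bounded error. An *$n$-pattern* is a block of $n$ consecutive symbols, and $p(n)$ is the number of $n$-patterns that occur. A law $P$ is *stationary* if increments, marks and symbols are invariant in law under time shifts. The probability of a set of $n$-patterns is the probability that it contains $\omega_1\cdots\omega_n$.

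The partial sums of a sequence of unit lattice steps form a coded motion. So does every periodic polygonal billiard (Sec. III C).

### C. Results

**Theorem 1.** *Consider a coded motion with law $P$.*

*(a) Suppose that $u\mapsto (X(nu)-X(0))/a_n$ converges in law, locally uniformly, to a nonzero Brownian motion along some sequence $n\to\infty$, with $a_n\to\infty$. Then along this sequence, for every $M$, the $n$-patterns starting at $i=1,\dots,Mn$ are all different with probability tending to one. If $P$ is stationary, any set of $O(n)$ patterns of length $n$ has probability tending to zero.*

*(b) Suppose that $P$ is stationary and that, for some $0<\alpha<1$, $(x(T)-x(0))/T^\alpha$ converges in law to a nondegenerate centered Gaussian as $T\to\infty$. Then $p(n)/n\to\infty$.*

**Theorem 2.** *Consider a rational periodic model.*

*(a) The displacement does not converge to a nonzero Brownian motion for any initial distribution, any normalization $a_T\to\infty$, or any sequence of times $T\to\infty$.*

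*(b) Fix a direction, and take any invariant probability measure, modulo the periods, on the finitely many directions obtained from it by reflections. For no $0<\alpha<1$ does a component of $(X(T)-X(0))/T^\alpha$ converge in law to a nondegenerate centered Gaussian.*

**Theorem 3.** *Let $g(n)\to\infty$. There are an Ehrenfest model with a positive density of trees, and an invariant set $\mathcal B$ of positive density in its phase space, with the following properties. Start the particle uniformly in the part of $\mathcal B$ over $[-R,R]^2$. As $R\to\infty$, the law of the increments converges to a stationary law $P$, and under $P$:*

*(a) The path $(X(Tu)-X(0))/\sqrt T$, $0\le u\le1$, converges to a Brownian motion with diffusion coefficient $D>0$. Expectations converge for all continuous functionals of polynomial growth. In particular $\langle\Delta x^2\rangle\sim2DT$, and all moments of the displacement are asymptotically Gaussian.*

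*(b) The successive moves between the cells of a square grid are a coding satisfying (C1) and (C2). For large $n$ there is a set of at most $n\,g(n)$ patterns of length $n$ whose probability tends to one.*

*There is also a stationary sequence of unit steps that satisfies (a) and has $p(n)\le n\,g(n)$ for all large $n$.*

Theorem 3 shows that both parts of Theorem 1 are sharp. Taking $g(n)\le n$, part (b) also shows that the sequence of moves has zero entropy.

## III. Exact recurrences

### A. Brownian paths do not repeat

We prove Theorem 1(a). Put $c=1/(5b)$ and
$$G(f)=\min_{0\le s\le s'-c,\ \ s'\le b(M+1)}\ \ \max_{0\le u\le c}\,|f(s+u)-f(s)-f(s'+u)+f(s')| .$$
This is a continuous functional of the path $f$.

*A recurrence makes $G$ small.* Suppose that the $n$-patterns at $i<i'\le Mn$ agree. If $i'-i\ge n/4$, put $j=i'$. Otherwise the block starting at $i$ has period $i'-i$, and we choose $j$ so that $j-i$ is a multiple of this period in $[n/4,n/2]$. In both cases the symbols starting at $i$ and at $j$ agree for more than $n/3$ steps.

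Take $s=t_i/n$ and $s'=t_j/n$. For large $n$, (C1) and (C2) show that the rescaled path has $G\le b/a_n$.

*A Brownian path has $G>0$.* Take a nondegenerate coordinate. Suppose that its Hölder constant of exponent $1/3$ on the relevant interval is at most $H$, and that $G=0$ is attained at $(s,s')$. Round $s,s'$ to multiples of $1/r$. Compare the increments over the seven consecutive intervals of length $c/14$ following each rounded point. All seven differences are at most $4Hr^{-1/3}$.

For a fixed pair of grid points at distance at least $c/2$, these differences are independent Gaussians of fixed variance. The event therefore has probability $O(r^{-7/3})$, and there are $O(r^2)$ pairs. Letting $r\to\infty$ and then $H\to\infty$ gives $G>0$ almost surely.

Weak convergence now gives $P(G\le b/a_n)\to0$, which is the first assertion.

*The stationary case.* Let $E$ be a set of at most $Cn$ patterns. Consider the set of times $s\in[0,Mn]$ for which the pattern starting at the next mark belongs to $E$. Its expected length is $MnP(E)$. With probability tending to one, all patterns involved are different, and then the length is at most $bCn$. Hence $\limsup P(E)\le bC/M$ for every $M$. ∎

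### B. Gaussian distributions

We prove Theorem 1(b). Write $Z$ for the Gaussian limit, and suppose that $\liminf p(n)/n<\infty$. We show that $Z$ must then be bounded.

Averaging the differences of $p$ over $[N/2,N]$ gives a constant $C$ and infinitely many $n$ with
$$p(n)\le Cn,\qquad p(n+1)-p(n)\le C .$$
We work along these $n$.

*Periodic codes.* If the symbols are eventually periodic, (C2) shows that the displacement and the duration over $m$ periods are additive in $m$ up to a bounded error. Hence $x(T)=vT+O(1)$, and $x(T)/T^\alpha$ tends to $0$ or $\pm\infty$. Since $Z$ is finite and has no atom, this event has probability zero.

*Runs.* Call an $n$-pattern *special* if it has more than one continuation. Cut the path at $t_i$ whenever the pattern starting at $i-1$ is special. A time interval between consecutive cuts is a *run*, and its *type* is the pattern at its start. There are at most $2C$ types.

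A nonspecial pattern determines the next pattern. The type therefore determines the number $\ell$ of marks in the run, and also the first $\ell+n-1$ symbols from its start. Moreover $\ell\le p(n)$, since otherwise the code would be eventually periodic.

Put $T=n/(2b)$ and
$$F(s)=\frac{x(s+T)-x(s)}{T^\alpha}.$$
Every run has duration at most $C'T$. Restrict $F$ to a run and rescale the run to $[0,1]$. By (C2), the type determines this function up to a uniform error $O(T^{-\alpha})$, and the duration up to $b$. For each type choose one such function $f$, with its duration $H$.

Pass to a subsequence along which the probabilities of the types of the run containing time $0$ converge. Types with limit zero can be ignored. Let $\rho>0$ be the smallest of the other limits, and fix one of those types.

*Increments within a run.* By stationarity, given the type and duration of the run containing $0$, the relative position of $0$ in it is uniform. Put $\xi_l=A2^{-l\alpha/2}$, and let $m_l$ be the area of
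$$\{(\tau,\tau')\in[0,1]^2:\ |\tau-\tau'|\le2^{-l},\ |f(\tau)-f(\tau')|>\xi_l\}.$$
For fixed $l$ and large $n$,
$$m_l\le\frac4\rho\ \sup_{|u|\le2^{-l}H}P\big(|F(u)-F(0)|>\xi_l/2\big).$$
Now $T^\alpha(F(u)-F(0))$ is the difference of two increments of $x$ of duration $|u|$. The assumed convergence applies to large $|u|$, and bounded $|u|$ contribute nothing. Thus, for a constant $c'>0$,
$$\limsup_n m_l\le\frac8\rho\,P\big(|Z|\ge c'A2^{l\alpha/2}\big).$$
Choose $A$ so large that the right side is less than $8^{-l}/8$ for all $l\ge0$, and $P(|Z|\ge A-1)<\rho/4$. The second condition puts the median of $f$ in $[-A,A]$ for large $n$.

*Chaining.* Fix $J$, and take $n$ so large that $m_l<8^{-l}/8$ for $l\le J$. Consider a dyadic interval of length $2^{-l}$ and one of its halves. The medians of $f$ on them differ by at most $\xi_l$, since otherwise $m_l\ge4^{-l}/8$.

Next consider a point at which $f$ differs by more than $\xi_J$ from its median on the dyadic interval of length $2^{-J}$ containing that point. Such a point forms a pair counted by $m_J$ with at least half of that interval. These points therefore have measure at most $2^{J+1}m_J\le4^{-J}$.

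Outside this set, $|f|\le R:=A+\sum_{l\ge0}\xi_l$. The number $R$ does not depend on $J$ or on the type. Hence
$$P(|Z|>R+1)\le4^{-J}\quad\text{for every }J,$$
which is a contradiction. ∎

### C. Periodic models

We prove Theorem 2. Triangulate the free region periodically, using the corners of the scatterers as vertices. Mark each time at which the particle crosses an edge or is reflected by one. The symbol is that edge, modulo the periods, together with the outgoing velocity.

*The coding.* The upper bound in (C1) holds because the triangles are bounded. A sufficiently short piece of trajectory meets only edges with a common vertex. After unfolding it is straight and subtends an angle less than $\pi$ at that vertex, so it meets boundedly many edges. This gives the lower bound.

Two pieces with the same symbols unfold to parallel segments through the same chain of triangles. This gives (C2), with $b$ a multiple of the largest diameter of a triangle. In particular $b$ does not depend on the direction.

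*Counting.* Consider patterns whose velocities lie in a given set of $d$ directions. They use at most $C_0d$ symbols, where $C_0$ depends only on the table.

The trajectories following a given pattern form a parallel beam, which ends in an interval of the last edge. Different patterns of the same length and with the same last symbol give disjoint intervals. A beam splits at the next step only if its interval contains the one point that aims at the opposite vertex, and it then splits in two. So each extra symbol adds at most $C_0d$ patterns, and
$$p(n)\le C_0\,d\,n. \tag{1}$$

In a rational model, the number of directions along a trajectory is bounded by a constant $d$ that is independent of the trajectory. For $M>C_0d$, no trajectory has $Mn$ different $n$-patterns. Theorem 1(a), with $n=\lfloor T\rfloor$, gives part (a). Part (b) follows from (1) and Theorem 1(b). ∎

## IV. Sequences with few patterns

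### A. Notation

A *word* is a finite sequence of steps $\pm e_1,\pm e_2$. Its total displacement is $S(a)$. For a word $a$ of length $n$, let $\bar a\in C([0,1],\mathbb R^2)$ be its path, with time divided by $n$ and space by $\sqrt n$.

Let $B$ be isotropic planar Brownian motion with $E|B(1)|^2=1$. Write $d_p$ for the $L^p$ Wasserstein distance between laws of rescaled paths, using the supremum norm. We use Donsker's theorem for bounded triangular arrays [20], and the standard inequalities of Doob, Rosenthal and Marcinkiewicz-Zygmund.

Fix a sequence of continuous functionals, bounded by one, that determines weak convergence. For $k\ge2$, let $\Phi_k$ consist of the first $k$ of them together with $\|f\|,\dots,\|f\|^k$.

For words $u,v$ of a common length $H\ge n$, let $V_{n,\varphi}(u,v)$ be the average of $\varphi(\bar z)$ over the $H$ subwords $z$ of $uv$ that have length $n$ and start in $u$.

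*Concatenation.* Let $\nu$ be a law on words of length $h$ that is invariant under rotation by $\pi/2$. Let $z$ be a subword of length $n\ge h$, at a fixed position, of a concatenation of independent words of law $\nu$. Then
$$d_{2k}(\bar z,B)\le C_k\,d_{2k}(\nu,B). \tag{2}$$

To see this, couple each word with its own Brownian piece, and put $\epsilon=d_{2k}(\nu,B)$. The errors in the total displacements of the pieces are independent and centered, with $L^{2k}$ norm at most $\epsilon\sqrt h$. At most $n/h+2$ pieces are involved, so the maximal partial sum of these errors has norm $O(\epsilon\sqrt n)$. The largest error inside a piece has norm at most $(n/h+2)^{1/2k}\epsilon\sqrt h$, which is of no larger order.

Choose decreasing numbers $0<\epsilon_k\le1$ such that any law within $d_{2k}$-distance $2C_k\epsilon_k$ of $B$ gives every $\varphi\in\Phi_k$ an expectation within $1/(2k)$ of $E\varphi(B)$.

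A law $\nu$ on a set $A$ of words is *$(k,K)$-admissible* if:

- the words have a common length $h$, which is a power of two;
- $|A|\le K$, and each word has probability at least $1/(2K)$;
- $\nu$ is invariant under rotation by $\pi/2$;
- $E_\nu|\bar a(1)|^2=1$ and $d_{2k}(\nu,B)\le\epsilon_k$.

The last condition fixes the variance exactly. This prevents errors from accumulating over the scales.

### B. Construction

The following lemma passes to the next scale without increasing the number of words. It is proved in the Appendix.

**Lemma.** *Fix $k\ge2$. Let $K$ be a sufficiently large power of four, and put $q=2^{\sqrt K}$. For every $(k,K)$-admissible $(A,\nu)$ there is a $(k+1,K)$-admissible $(A',\nu')$ whose words are concatenations of $q$ words of $A$, such that:*

*(i) in each word of $A'$, every word of $A$ is used a multiple of 16 times;*

*(ii) in each word of $A'$, the empirical law of consecutive pairs of words of $A$ is within $q^{-1/4}$ of $\nu\otimes\nu$ in total variation;*

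*(iii) for every power of two $n\in[h,qh]$ and every $\varphi\in\Phi_k$,*
$$\Big|\sum_{u,v\in A'}\nu'(u)\nu'(v)V_{n,\varphi}(u,v)-E\varphi(B)\Big|\le\frac1k .$$

Apply (iii) to $\|f\|^k$ and use the lower bound on the probabilities. This gives $|V_{n,\varphi}|\le C'_kK^2$ on $A'\times A'$. Choose increasing powers of four $K_k\geq256$ for which the lemma holds and $4C_k'K_k^2q^{-1/4}\le1/k$.

Let $\nu_0$ be uniform on the set $A_0$ of all words of length $h_0$. By Donsker's theorem it is $(2,K_2)$-admissible, if we take $h_0$ a large power of two and then $K_2\ge4^{h_0}$.

Let $k(j)$ start at $2$ and increase to infinity in steps of $0$ or $1$. Apply the lemma repeatedly, with $k=k(j)$ and $K=K_{k(j)}$ at step $j$. We obtain admissible laws $(A_j,\nu_j)$ on words of length $h_j$, where
$$h_{j+1}=q_jh_j,\qquad |A_{j+1}|\le q_j,\qquad q_j\to\infty .$$
By letting $k(j)$ grow slowly enough we can arrange that
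$$q_j^2\le2^jq_0^2\ \text{ for all }j,\qquad q_j^4\le\inf_{n\ge2^{j-2}}g(n)\ \text{ for large }j. \tag{3}$$

### C. The Brownian limit

Let $n\in[h_j,h_{j+1}]$ be a power of two, and let $a\in A_J$ with $J$ large. By (ii), the consecutive pairs of words of $A_{j+1}$ in $a$ have empirical law within $2q_j^{-1/4}$ of $\nu_{j+1}\otimes\nu_{j+1}$.

Use (iii) and the bound on $V$. For $\varphi\in\Phi_{k(j)}$, the average of $\varphi(\bar z)$ over the subwords $z$ of $a$ of length $n$ is within $2/k(j)$ of $E\varphi(B)$, up to an end effect that vanishes as $J\to\infty$.

This gives weak convergence together with convergence of all moments of the norm. Other values of $n$ follow by restricting subwords whose length is the next power of two. Hence, for every continuous $F$ of polynomial growth,
$$\lim_{n\to\infty}\ \limsup_{J\to\infty}\ \max_{a\in A_J}\ \Big|\operatorname*{average}_{z\subset a,\ |z|=n}F(\bar z)-EF(B)\Big|=0. \tag{4}$$

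Now view a word of $A_J$ from a uniformly chosen position, and take a weak limit as $J\to\infty$. The result is a stationary sequence of steps, and it has a Brownian limit by (4). For $h_{j-1}<n\le h_j$, each of its $n$-patterns lies in a concatenation of two words of $A_j$. Thus, for large $n$,
$$p(n)\le|A_j|^2h_j\le q_{j-1}^3\,n\le n\,g(n).$$
This proves the last statement of Theorem 3.

## V. A wind-tree model at the threshold

We represent each word of $A_j$ by a beam of parallel trajectories. A beam of level $j+1$ is made by slicing beams of level $j$ and joining the slices end to end. The joins of high level are sparse, so there is room to make them with trees of one size.

### A. Beams

The trees are translates of $\{|x|+|y|\le\delta\}$, with $\delta=1/100$. The lines $y\in\mathbb Z$ are *rows*, the lines $x\in\mathbb Z$ are *columns*, and both are *tracks*. Every tree will lie within $1/4$ of a crossing of tracks, with at most one tree at each crossing.

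Let $L_0\ge\max(h_0,8q_0^2)$ be a power of two, and put $L_j=4^jL_0$. Let $\Lambda_j$ be the lattice generated by $L_j(N,1)$ and $L_j(-1,N)$, where the integer $N$ is fixed below. Then:

- $\Lambda_{j+1}$ has index 16 in $\Lambda_j$;
- every point of the plane is within $NL_j$ of $\Lambda_j$;
- distinct points of $\Lambda_j$ on one track are more than $N^2L_j$ apart.

A track has *level $j$* if its coordinate is an odd multiple of $2^j$. Modulo $L_j$, the rows of level $j$ form $2^{j-1}L_0$ *classes*, and so do the columns.

*Widths.* Let $\#(a,a')$ be the number of uses of $a\in A_j$ in $a'\in A_{j+1}$. We need widths $w_j(a)\ge0$ with
$$w_j(a)=\frac1{16}\sum_{a'\in A_{j+1}}\#(a,a')\,w_{j+1}(a'),\qquad \sum_{a\in A_j}w_j(a)=\frac{\delta}{2}\,\frac{16^jh_0}{h_j}. \tag{5}$$
To obtain them, choose $w_J$ with the stated sum, define the lower levels by the recursion, and take a diagonal limit as $J\to\infty$. All widths are less than $\delta$. Words of width zero are discarded.

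*Terminals.* A *terminal* of level $j$ is a segment of length $20L_j$ of a row of level $j$, with its midpoint at a crossing. Its *gate* is a short vertical segment extending upwards from the midpoint. Particles cross gates eastwards.

For each $a\in A_j$ and $\lambda\in\Lambda_j$ there will be a beam $(a,\lambda)$. It has an entrance terminal centered within $2L_j$ of $\lambda$, and an exit terminal centered within $2L_j$ of $\lambda+S(a)$. Both gates have length $w_j(a)$. The flow carries the first gate onto the second by a translation, in a time $\tau_j(a)$. Beams with the same word are $\Lambda_j$-translates of one another.

*Joining.* A *wire* carries an interval of one gate, by a translation, onto an interval of another. A beam of level $0$ is a single wire.

For $a'=a_1\cdots a_q\in A_{j+1}$ and $\lambda\in\Lambda_{j+1}$, choose points $\lambda_i\in\Lambda_j$ with
$$|\lambda_i-\lambda-S(a_1\cdots a_{i-1})|\le NL_{j+1},$$
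and with $\lambda_i-\lambda$ independent of $\lambda$. We may prescribe the coset of each $\lambda_i$ modulo $\Lambda_{j+1}$. By (i), we can do this so that the uses of each $a\in A_j$ are spread equally over the 16 cosets.

Reserve a slice of width $w_{j+1}(a')$ in each beam $(a_i,\lambda_i)$, periodically under $\Lambda_{j+1}$. By (5), the reserved slices exactly fill every beam of level $j$. Now connect the new entrance gate, these $q$ slices in order, and the new exit gate by $q+1$ wires of level $j+1$. This is the beam $(a',\lambda)$.

### B. Placing the trees

Modulo $\Lambda_j$, give each terminal of level $j$ its own class of rows. Give each wire of level $j$ its own class of rows and two classes of columns of its own. For $j\ge1$ this needs at most $4q_{j-1}^2$ classes of each kind, and for $j=0$ at most $3|A_0|$. By (3) and the choice of $L_0$, there are enough.

A wire leaves the eastern half of its source terminal and runs south along its first column. It then follows the nearest row of its class that lies south of both terminals. Finally it runs north along its second column and joins the western half of its target terminal.

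Each half terminal met by a wire of level $j$ is longer than $2L_j$, so its interior contains a full period $[mL_j,(m+1)L_j)$. We can therefore allot the classes so that the columns attached to it occur in any prescribed order.

*Departures.* Order the departing wires from west to east, beginning with the highest interval of the gate. For the interval of heights $(c,c+w)$ above the row, put a tree on the wire's column with its bottom corner at height $c$. Since $w<\delta$, its lower left side turns the whole interval south. The rays below height $c$ pass underneath, and those above $c+w$ have already left.

*Arrivals.* Order the arriving wires from west to east, beginning with the lowest interval. For the interval $(c,c+w)$, again put the bottom corner of a tree at height $c$. Align this corner with the left edge of the northward rays. The lower right side of the tree turns them east at heights $(c,c+w)$. Earlier arrivals pass underneath.

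*The other two turns.* One tree at each end of the horizontal leg completes the wire. The linear parts of the four reflections multiply to the identity. The wire thus acts by a translation, and all its rays take the same time.

Lowering these last two trees by $v$ adds $2v$ to that time. We choose $v$, of the order of a few times $\delta$, so that the time from gate to gate equals the length of the route along the tracks. This length is an integer.

*No other collisions.* Every terminal and wire of level $j$ has diameter at most $C_1NL_j$, with $C_1$ an absolute constant. Fix $N>C_1$. Then a leg or terminal is disjoint from its $\Lambda_j$-translates on the same track.

The track of a leg carries only the two trees at its ends and their translates. The row of a terminal carries only the trees of wires attached to that terminal or to its translates. Rays stay within $1/4$ of their tracks, and cannot meet a tree at a crossing off those tracks. Hence the trees are disjoint, and each ray meets exactly the intended trees.

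From now on, constants may depend on $N$ and on the data of level $0$.

### C. The invariant set and the time scale

Let $\mathcal B_j$ be the union, in phase space, of the beams of level $j$. Let $\mathcal B=\bigcup_j\mathcal B_j$, omitting the countably many trajectories that touch a corner. Every level prolongs each trajectory at both ends by a time of at least one. Thus $\mathcal B$ is invariant.

The set $\mathcal B_J$ and the trees of levels at most $J$ are periodic. Everything added later lies along tracks of level at least $J$, which have density $O(2^{-J})$. So $\mathcal B$ and the trees have positive densities.

Let $P_J$ be the law obtained by choosing $a\in A_J$ with probability proportional to $w_J(a)\tau_J(a)$, and then a uniform point of its beam. Consider the increments on a time window of length $T$. As $R\to\infty$, their law for the uniform start in Theorem 3 is within $O(2^{-J}+T/h_J)$ of that under $P_J$, in total variation. Hence the limit $P$ exists, equals $\lim_JP_J$, and is stationary.

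*Durations.* Put $r_j(a)=\tau_j(a)/h_j$. For $a'=a_1\cdots a_q\in A_{j+1}$,
$$r_{j+1}(a')=\frac1q\sum_ir_j(a_i)+e(a'),\qquad0\le e(a')\le CL_{j+1}/h_j .$$
Since $q_j\to\infty$, we have $L_j=h_{j-1}^{o(1)}$, and
$$\sum_jL_{j+1}^2/h_j<\infty. \tag{6}$$
Thus $\min r_j$ increases and $\max r_j$ is bounded.

By (ii), the frequencies with which any two words of $A_{j+1}$ use the words of $A_j$ differ by at most $1/2$ in total variation. So the spread of $r_{j+1}$ is at most half that of $r_j$, plus $CL_{j+1}/h_j$. It follows that
$$r_j(a)\to\kappa\in(0,\infty)\quad\text{uniformly in }a. \tag{7}$$

In any beam of higher level, the fraction of time spent outside beams of level $j$ is at most
$$\eta_j=C\sum_{i\ge j}L_{i+1}/h_i=h_j^{-1+o(1)} .$$

### D. Diffusion

We prove Theorem 3(a). We work under $P_J$, and always let $J\to\infty$ first. Let $S_i$ be the position after $i$ steps of the chosen word. Let $i(t)$ be $h_0$ times the number of level $0$ beams that the particle has completed in that word by time $t$.

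*Comparison with the word.* Sum the bounds on the points $\lambda_i$ and on the wires over the levels up to $j$. If $t$ and $t'$ lie in one passage through a beam of level $j$, this gives
$$X(t')-X(t)=S_{i(t')}-S_{i(t)}+O(L_j). \tag{8}$$
Given an order of moments $p$, choose the least $j$ with $h_j\ge T^{p+2}$. Then $L_j=T^{o(1)}$. The interval $[0,T]$ fails to lie in one such passage with probability
$$O(\eta_j+T/h_j)=O(T^{-p}).$$
Both sides of (8) change by at most $O(T)$ over $[0,T]$, so this event does not affect the normalized moments of order up to $p$. We may therefore replace $X(t)$ by $S_{i(t)}$.

*Moments.* We have $i(T)-i(0)\le C(T+1)$. Relative to the uniform law on the multiples of $h_0$, the law of $i(0)$ has density proportional to the time between consecutive completions.

A join of level $j+1$ contributes a time $O(L_{j+1})$ and has frequency $O(1/h_j)$. By (6), the density is bounded in $L^2$. The Cauchy-Schwarz inequality and (4) now bound every moment of
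$$\sup_{t\le T}|S_{i(t)}-S_{i(0)}|/\sqrt T .$$

*Convergence in law.* Fix a large level $l$, and write $o_l(1)$ for quantities that vanish as $l\to\infty$. By (7), the beams of level $l$ have durations $\kappa h_l(1+o_l(1))$, and they take up all but a fraction $\eta_l$ of the time. This has two consequences.

First, $i(0)$ can be coupled with a uniformly chosen position of the word so that the two differ by at most $h_l$, with probability $1-o_l(1)$.

Second,
$$\sup_{t\le T}|i(t)-i(0)-t/\kappa|\le o_l(1)\,T+Ch_l+CY,$$
where $Y$ is the time in $[0,T]$ spent outside beams of level $l$. Its mean is at most $\eta_lT$.

Let $T\to\infty$ and then $l\to\infty$. By (4) and the continuity of Brownian paths, the rescaled displacement converges in law to $B(u/\kappa)$. Together with the moment bounds this proves part (a), with $D=1/(4\kappa)$.

### E. Counting the patterns

Mark the times that differ by an integer from a passage through a gate. Take as symbol the next unit step of the route along the tracks. These are the particle's successive moves between the unit cells centered at the crossings.

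Each wire takes exactly the time of its route. The particle therefore stays within a bounded distance of a point moving along the route at unit speed, and (C1) and (C2) hold. All trajectories in the beams of a word $a\in A_j$ have the same code, of length $\tau_j(a)=O(h_j)$.

Let $h_{j-2}<n\le h_{j-1}$. With probability
$$1-O(\eta_j+1/q_{j-1})\to1,$$
the pattern $\omega_1\cdots\omega_n$ lies within the code of one beam of level $j$. The number of such patterns is
$$O(|A_j|h_j)=O(q_{j-1}^2q_{j-2}\,n),$$
which by (3) is at most $n\,g(n)$ for large $n$. This completes the proof of Theorem 3. ∎

## VI. Discussion and open questions

The obstruction to diffusion is the exact recurrence of long patterns. A Brownian limit requires that patterns of length $n$ typically do not recur within any fixed multiple of $n$ steps. Equivalently for the counting, typical patterns must have probability much smaller than $1/n$. Theorem 3 shows that no stronger condition of this kind is necessary. The pattern entropy of a chaotic system grows linearly in $n$. Diffusion needs only that minus the logarithm of the probability of a typical pattern exceed $\log n$ by an amount tending to infinity.

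The Gaussian shape is essential here. The Rudin-Shapiro sequence has linearly many patterns and uncorrelated steps, so a linear mean square displacement alone does not force superlinear growth.

Theorem 2 explains why the model FP of [1] is non-Gaussian for every cell size and every arrangement of its trees: it has only finitely many directions of motion. The theorem does not determine its superdiffusive exponent. The bound (1) holds for irrational tables as well, but there the number of directions along a trajectory can grow without bound. Our argument therefore does not exclude diffusion for randomly oriented squares, and it does not prove it.

The configuration in Theorem 3 is constructed rather than drawn at random, and we make no claim about trajectories outside $\mathcal B$. We do not prove an invariance principle for the planar hard-core random ensembles simulated in [1]. Nor do we know whether a planar periodic model with finitely many sides per cell can have a Brownian limit. By Theorem 2, such a model would need an irrational angle.

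## Appendix: The inductive step

We prove the lemma of Sec. IV B. Throughout, $k$ is fixed and $K\to\infty$. All estimates are uniform in the admissible law $\nu$ and in $n\in[h,qh]$.

Admissibility gives $\|\bar a\|^{2k}=O(K)$ for each $a\in A$. Hence $\|\bar a\|\le K$ for large $K$.

*A random word.* Concatenate $q$ independent words of law $\nu$, and overwrite the last $16K$ of them as follows. Add at most 15 copies of each word of $A$ to make its count divisible by 16. The number of remaining places is then a multiple of 16, and we fill them with one word. The resulting word $z$ satisfies (i).

Consider a subword of length $n=mh$ at a uniform position in a concatenation of two such words. The overwriting affects it with probability $O((m+K)/q)$. When it does, the rescaled path changes by $O(K^2/\sqrt m)$. For every $p\ge2$, the change in $L^p$ is therefore
$$O(K^3q^{-1/p})=o(1).$$

For independent copies $z,z'$, the bound (2) and the choice of $\epsilon_k$ now give
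$$|EV_{n,\varphi}(z,z')-E\varphi(B)|\le\frac1{2k},\qquad EV_{n,\varphi}(z,z')^2=O(1). \tag{9}$$
The same holds if either word is rotated. The second bound also holds when the two words are dependent, because the parts of a subword lying in each of them can be estimated separately.

The total displacements of the original $q$ words are independent and centered. After division by $\sqrt h$, their covariance is exactly half the identity, and the paths have norm at most $K=o(\sqrt q)$. Donsker's theorem gives $\bar z\to B$ in law. The Rosenthal and Doob inequalities bound all moments, because $K^pq^{1-p/2}\to0$ for $p>2$. Thus $d_p(\bar z,B)\to0$ for every $p$.

*Sampling.* Take $K/4$ independent copies of $z$, each with its four rotations. Let $\mu$ be the empirical law of these $K$ words. With probability tending to one, the following three statements hold.

1. We have $d_{2k+2}(\mu,B)=o(1)$. Indeed, couple the copies with independent Brownian paths, and use the law of large numbers for their empirical law.

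2. Every sampled word satisfies (ii). Its expected total variation error is $O(Kq^{-1/2})$. Markov's inequality and a union bound give a failure probability $O(K^2q^{-1/4})$.

3. For all $(n,\varphi)$ in (iii), the $\mu\otimes\mu$ average of $V_{n,\varphi}$ is within $2/(3k)$ of $E\varphi(B)$. By (9), this average has mean within $1/(2k)+O(1/K)$ of that value. Its variance is $O(1/K)$, since terms involving disjoint copies are independent. There are only $O(\sqrt K)$ pairs $(n,\varphi)$, so Chebyshev's inequality applies to all of them at once.

Fix a sample with these three properties.

*Restoring the variance.* Put $\zeta(a)=|\bar a(1)|^2-1$. By statement 1,
$$\mu(\zeta)=o(1),\qquad \mu(|\zeta|)\to E\big||B(1)|^2-1\big|>0 .$$
Set $\theta=\mu(\zeta)/\mu(|\zeta|)=o(1)$. Let $\nu'$ be the probability law proportional to $(1-\theta\,\mathrm{sign}\,\zeta)\mu$, and let $A'$ be its support.

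Then $\nu'(\zeta)=0$ exactly, and $\nu'$ is rotation invariant. Its density with respect to $\mu$ is $1+o(1)$. So every word has probability at least $1/(2K)$, and $d_{2k+2}(\nu',B)\le\epsilon_{k+1}$ for large $K$.

Finally, $|V_{n,\varphi}|\le1+V_{n,\|\cdot\|^k}$, and the right side has bounded $\mu\otimes\mu$ average by statement 3. The reweighting therefore changes the averages in statement 3 by $o(1)$, which proves (iii). ∎
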